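\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\VR}{\mathrm{V}(\Phi)}
\newcommand{\UHK}{\mathrm{UHK}(\Psi)}
\newcommand{\NLE}{\mathrm{NLE}(\Psi)}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\wBE}{\mathrm{wBE}}
\newcommand{\HHK}{\mathrm{HHK}}
\newcommand{\HHKe}{\mathrm{HHK}_{\exp}}
\newcommand{\AC}{\mathrm{AC}}

\begin{document}

\title{Improved H\"older regularity of harmonic functions\\ and connectivity of annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
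\maketitle

\begin{abstract}
On a strongly recurrent space with volume exponent $\alpha$, walk dimension $\beta$ and an upper heat kernel estimate, Gao and Yang proved that the near-diagonal lower bound is equivalent to each of four H\"older estimates of order $\beta-\alpha$. We determine when this order can be raised: these estimates hold with a larger exponent if and only if the near-diagonal lower bound holds and annuli are uniformly connected. The equivalence holds separately at small and at large scales. On the Sierpi\'nski carpet we prove that the optimal weak Bakry-\'Emery exponent satisfies $\beta-\alpha<\kappa_*<\beta-\alpha+\log2/\log3$. The first inequality was conjectured by Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev. The second answers their question about the value of $\kappa_*$ in the negative. We also improve by a power the gradient estimates on the Sierpi\'nski carpet cable system.
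\end{abstract}

\section{Introduction}

We start from two classical consequences of Moser's Harnack inequality \cite{Mos61} for uniformly elliptic operators in divergence form on $\mathbb{R}^n$. The oscillation of a solution on a small ball decays like a power of the radius. The oscillation of a bounded solution in an exterior domain, taken outside a large ball, also decays like a power. The second statement depends on topology: Harnack's inequality has to be chained along spheres, which are connected only for $n\ge2$. This paper uses the exterior statement to improve the interior one on fractal spaces.

Consider a metric measure space in which balls of radius $r$ have measure comparable to $r^\alpha$, together with a diffusion satisfying two-sided sub-Gaussian heat kernel estimates with walk dimension $\beta>\alpha$. The heat kernel is then H\"older continuous of order $\beta-\alpha$. This was shown by Barlow, Perkins \cite{BP88} on the Sierpi\'nski gasket and by Barlow, Bass \cite{BB92} on the Sierpi\'nski carpet; see \cite{Bar98,ABCRST} for fractional diffusions. Gao, Yang \cite[Theorem 2.1]{GY} proved that, given the upper heat kernel estimate, the near-diagonal lower bound is equivalent to H\"older estimates of this order for harmonic functions, for the heat semi-group and for the heat kernel. The exponent expresses Lipschitz continuity in the resistance metric, see \cite{Kig12,KS}, and is optimal on nested fractals \cite{ABCRST}. For recent work see \cite{GS26} on p.c.f.\ sets and \cite[Example 8.5]{ABC26} on the carpet graph. To our knowledge, no larger exponent has been obtained on the carpet.

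Our first purpose is to characterize the spaces on which $\beta-\alpha$ can be exceeded. The answer is a connectivity condition on annuli of the type introduced by Grigor'yan, Saloff-Coste \cite{GSC05}. Jaschek, Murugan \cite{JM} showed that this condition is automatic for $\alpha\ge\beta$, and noted that for $\alpha<\beta$ it holds on some spaces and fails on others.

Our second purpose concerns the Sierpi\'nski carpet. Let $\kappa_*$ be the supremum of the exponents $\kappa$ for which
\begin{equation}\label{eq_intro}
|P_tf(x)-P_tf(y)|\lesssim\frac{d(x,y)^\kappa}{t^{\kappa/\beta}}\|f\|_\infty .
\end{equation}
Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam, Teplyaev \cite[Introduction, Conjecture 5.4, Open Question 5.5]{ABCRST} conjectured that $\kappa_*>\beta-\alpha$. They asked whether the exponent is $\beta-\alpha+d_{tH}-1$, where $d_{tH}=1+\log2/\log3$ is the topological Hausdorff dimension of the carpet \cite{BBE15}. We prove the conjectured inequality and show that the proposed value is too large.

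In the simplest setting, our results read as follows. Section \ref{sec_state} has the full statements, with different exponents at small and large scales.
\begin{itemize}
\item Estimate (\ref{eq_intro}) holds for some $\kappa>\beta-\alpha$ if and only if annuli are uniformly connected.
\item For each fixed $\kappa\in[\beta-\alpha,\beta)$, the H\"older estimates of order $\kappa$ for harmonic functions, the semi-group and the heat kernel are equivalent.
\item On the Sierpi\'nski carpet, $\beta-\alpha<\kappa_*<\beta-\alpha+d_{tH}-1$.
\end{itemize}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the constants in the hypotheses, and $a\asymp b$ if $a\lesssim b\lesssim a$. The values of the positive constants $c,C$ may vary from line to line.

\section{Statement of the main results}\label{sec_state}

We work in the setting of \cite{GY}. An \emph{unbounded MMD space} $(X,d,m,\E,\F)$ consists of an unbounded separable metric space whose balls $B(x,r)=\{y:d(x,y)<r\}$ are relatively compact, a Radon measure $m$ of full support, and a conservative, strongly local, regular Dirichlet form on $L^2(X;m)$. We denote the non-negative generator by $\Delta$, the semi-group by $P_t$, the heat kernel by $p_t$ and the extended Dirichlet space by $\F_e$. We put $\E(u)=\E(u,u)$ and $S(x,r)=\{y:d(x,y)=r\}$. A function $u\in\F_e$ is \emph{harmonic} in an open set $D$ if $\E(u,\varphi)=0$ for all $\varphi\in\F\cap C_c(D)$.

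The \emph{two-scale power} with exponents $(a_1,a_2)$ is the function equal to $r^{a_1}$ on $(0,1)$ and to $r^{a_2}$ on $[1,+\infty)$. Let $\Phi$ and $\Psi$ be the two-scale powers with exponents $(\alpha_1,\alpha_2)$ and $(\beta_1,\beta_2)$, where $\beta_i>1$ and
\begin{equation}\label{eq_rec}
0<\alpha_i<\beta_i\quad\text{for }i=1,2.
\end{equation}
Set
$$\Theta=\frac{\Psi}{\Phi},\qquad\gamma_i=\beta_i-\alpha_i,\qquad r_t=\Psi^{-1}(t),\qquad\Upsilon(\ell,t)=\sup_{s>0}\left(\frac{\ell}{s}-\frac{t}{\Psi(s)}\right).$$
The volume regular condition $\VR$ is $m(B(x,r))\asymp\Phi(r)$. The upper estimate $\UHK$ and the near-diagonal lower estimate $\NLE$ are, respectively,
$$p_t(x,y)\le\frac{C}{\Phi(r_t)}e^{-\Upsilon(cd(x,y),t)},\qquad p_t(x,y)\ge\frac{c}{\Phi(r_t)}\ \text{ if }d(x,y)<cr_t,$$
for all $t>0$ and all $x,y$ outside a properly exceptional set.

A two-scale power $\Lambda$ with exponents $(\kappa_1,\kappa_2)$ is \emph{admissible} if $\gamma_i\le\kappa_i<\beta_i$ for $i=1,2$. We attach four conditions to it.

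The H\"older regularity condition $\HR(\Lambda)$ requires that, for every ball $B$ of radius $r$, every $u\in\F$ harmonic in $2B$ and $m$-a.e.\ $x,y\in B$,
$$|u(x)-u(y)|\le C\frac{\Lambda(d(x,y))}{\Lambda(r)}\frac{1}{m(2B)}\int_{2B}|u|\,\dd m.$$

The weak Bakry-\'Emery condition $\wBE(\Lambda)$ requires that, for all $t>0$, $f\in L^\infty(X;m)$ and $x,y\in X$,
$$|P_tf(x)-P_tf(y)|\le C\frac{\Lambda(d(x,y))}{\Lambda(r_t)}\|f\|_\infty.$$

The conditions $\HHK(\Lambda)$ and $\HHKe(\Lambda)$ require, respectively, that for all $t>0$ and $x,y,z\in X$,
\begin{align*}
|p_t(x,z)-p_t(y,z)|&\le C\frac{\Lambda(d(x,y))}{\Lambda(r_t)\Phi(r_t)},\\
|p_t(x,z)-p_t(y,z)|&\le C\frac{\Lambda(d(x,y))}{\Lambda(r_t)\Phi(r_t)}\left(e^{-\Upsilon(cd(x,z),t)}+e^{-\Upsilon(cd(y,z),t)}\right).
\end{align*}
Since $\Theta(r_t)\Phi(r_t)=t$ and $p_t$ is symmetric, the choice $\Lambda=\Theta$ gives the four conditions of \cite{GY}.

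We say that \emph{annuli are connected at small scales}, written $\AC_1$, if there are $A>1$ and $r_0>0$ such that, for all $x\in X$ and $r\le r_0$,
\begin{equation}\label{eq_AC}
S(x,r)\text{ lies in one connected component of }\{y:r/A\le d(x,y)\le Ar\}.
\end{equation}
The condition $\AC_2$ at large scales is the same with $r\ge r_0$.

Finally, to measure an arbitrarily slow gain over $\Theta$, let $\mathrm{Osc}(x,r,s)$ be the supremum of the essential oscillation $\osc_{B(x,r)}u$ over all $u\in\F$ harmonic in $B(x,s)$ with $\osc_{B(x,s)}u\le1$. For $\lambda>1$ put
$$\mu_1(\lambda)=\lambda^{\gamma_1}\limsup_{r\to0}\sup_{x\in X}\mathrm{Osc}(x,r,\lambda r),\qquad\mu_2(\lambda)=\lambda^{\gamma_2}\limsup_{r\to+\infty}\sup_{x\in X}\mathrm{Osc}(x,r,\lambda r).$$

\begin{theorem}\label{thm_main}
Let $(X,d,m,\E,\F)$ be an unbounded MMD space satisfying $\VR$, $\UHK$ and (\ref{eq_rec}).
\begin{enumerate}[label=(\alph*)]
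\item For each admissible $\Lambda$, the conditions $\HR(\Lambda)$, $\wBE(\Lambda)$, $\HHK(\Lambda)$ and $\HHKe(\Lambda)$ are equivalent.
\item For each $I\subseteq\{1,2\}$, the following statements are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item The conditions in (a) hold for some admissible $\Lambda$ with $\kappa_i>\beta_i-\alpha_i$ for all $i\in I$.
\item $\NLE$ holds, and $\inf_{\lambda>1}\mu_i(\lambda)=0$ for all $i\in I$.
\item $\NLE$ holds, and $\AC_i$ holds for all $i\in I$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Theorem 2.1 of \cite{GY} states that, under the same hypotheses, each of the four conditions with $\Lambda=\Theta$ is equivalent to $\NLE$. This is the case $I=\emptyset$, and we use it in the proof. By ``(2)$\Rightarrow$(1)'', any uniform gain over $\Theta$, for instance a logarithmic one, improves itself to a power gain.

We prove (b) in the order (3)$\Rightarrow$(1)$\Rightarrow$(2)$\Rightarrow$(3), with $\HR(\Lambda)$ in (1). Part (a) is proved along the two cycles
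$$\HR(\Lambda)\Rightarrow\HHK(\Lambda)\Rightarrow\HHKe(\Lambda)\Rightarrow\HR(\Lambda),\qquad\HHKe(\Lambda)\Rightarrow\wBE(\Lambda)\Rightarrow\HHK(\Lambda).$$
The main tool is the potential of a unit current from $x$ to $y$. Its oscillation far from $x$ and $y$ controls $u(x)-u(y)$ for every harmonic function $u$. The maximum principle for this potential gives the exponent $\beta-\alpha$, and any decay at infinity adds to it.

\begin{remark}
Condition $\AC_1$ fails if $X$ has a local cut point. Hence $\beta_1-\alpha_1$ is optimal on every such space, without any self-similarity. For nested fractals this was known \cite{ABCRST}.
\end{remark}

\begin{remark}
In the Gaussian setting, Dungey \cite{Dun06} deduced Gaussian gradient bounds from uniform ones, and Coulhon, Jiang, Koskela, Sikora \cite{CJKS20} passed from gradient bounds for the semi-group to those for harmonic functions. Both proofs use finite propagation speed. In \cite{GY} the corresponding implications go through $\NLE$, which returns only the exponent $\beta-\alpha$. Our proof of (a) preserves the exponent and does not use the wave equation.
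\end{remark}

On an unbounded generalized Sierpi\'nski carpet with its Brownian motion, $\VR$, $\UHK$ and $\NLE$ hold with $\alpha_1=\alpha_2=\alpha$ and $\beta_1=\beta_2=\beta$, see \cite{BB92,BB99}. Define $\kappa_*$ by (\ref{eq_intro}).

\begin{theorem}\label{thm_SC}
On every unbounded generalized Sierpi\'nski carpet with $\alpha<\beta$, we have $\kappa_*>\beta-\alpha$. On the standard planar carpet,
$$\beta-\alpha<\kappa_*<\beta-\alpha+\frac{\log2}{\log3}.$$
\end{theorem}

We do not determine the value of $\kappa_*$, and we do not address the conjecture in \cite{ABCRST} on the critical Besov exponent.

\begin{corollary}\label{cor_cable}
On the Sierpi\'nski carpet cable system there is $\delta>0$ with the following properties. For every ball $B$ of radius $r\ge1$ and every $u\in\F$ harmonic in $2B$,
$$\|\nabla u\|_{L^\infty(B)}\le\frac{C}{r^{\beta-\alpha+\delta}}\frac1{m(2B)}\int_{2B}|u|\,\dd m.$$
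For $t\ge1$ and $m$-a.e.\ $x,y$,
$$|\nabla_yp_t(x,y)|\le\frac{C}{t^{1+\delta/\beta}}e^{-\Upsilon(cd(x,y),t)}.$$
\end{corollary}

For $\delta=0$ these are the generalized reverse H\"older inequality and the gradient estimate of Devyver, Russ, Yang \cite{DRY23}, which were proved on this space in \cite{GY}. The new bound is integrable at $t=+\infty$.

Section \ref{sec_dip} develops the tools. Sections \ref{sec_AC2HR} and \ref{sec_HR2AC} prove Theorem \ref{thm_main}(b), and Sections \ref{sec_HR2HHK}--\ref{sec_HHK2HR} prove Theorem \ref{thm_main}(a). Section \ref{sec_SC} treats the carpet.

\section{Resistance estimates and dipoles}\label{sec_dip}

Let $\Lambda$ be admissible. Then $\Lambda(s)/\Lambda(r)\lesssim\Theta(s)/\Theta(r)$ for $s\le2r$. For $d(x,y)>r_t$, the inequalities in $\wBE(\Theta)$, $\HHK(\Theta)$ and $\HHKe(\Theta)$ follow from the triangle inequality and $\UHK$. So each of the four conditions for $\Lambda$ implies the same condition for $\Theta$, and hence implies $\NLE$ by \cite[Theorem 2.1]{GY}. Therefore \emph{in Sections \ref{sec_dip}--\ref{sec_HHK2HR} we assume $\VR$, $\UHK$, $\NLE$ and (\ref{eq_rec})}. In particular, $p_t$ is continuous on $X\times X$ and $\wBE(\Theta)$ holds.

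We quote the following facts, which rest on \cite{Kig12,GHL15}.

\begin{proposition}[{\cite[Section 8]{GY}}]\label{prop_known}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\F_e\subseteq C(X)$, and $(\E,\F_e)$ is a resistance form. In particular, $\F_e$ contains the constants and is a Hilbert space modulo constants. For $x\ne y$,
$$R(x,y):=\sup\left\{\frac{|u(x)-u(y)|^2}{\E(u)}:u\in\F_e,\ \E(u)>0\right\}\asymp\Theta(d(x,y)).$$
\item If $u,v\in\F_e$ are harmonic in an open set $D\ne X$ and $u\le v$ on $X\setminus D$, then $u\le v$.
\item For $x\in X$ and $r>0$, there is $e=e_{x,r}\in\F$, harmonic in $B(x,r)\setminus\{x\}$, with $0\le e\le1$, $e(x)=1$, $e=0$ outside $B(x,r)$, and
$$\E(e)\lesssim\frac1{\Theta(r)},\qquad1-e(y)\lesssim\frac{\Theta(d(x,y))}{\Theta(r)}.$$
\item If $u\in\F$ is harmonic in $2B$, then $\sup_B|u|\lesssim m(2B)^{-1}\int_{2B}|u|\,\dd m$.
\end{enumerate}
\end{proposition}

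Let $\Gamma(u,v)$ be the energy measure, normalized to have total mass $\E(u,v)$. We use the Leibniz rule, the Cauchy-Schwarz inequality and the following form of strong locality \cite[Theorem 4.3.8]{CF12}:
\begin{equation}\label{eq_loc}
\Gamma(u,v)\text{ vanishes on every level set }\{u=c\}.
\end{equation}
All spheres are non-empty. Otherwise some ball would be compact and open, and its indicator would be a non-constant element of $\F$ with zero energy.

Fix $\varepsilon\in(0,1/4)$ such that $e_{x,r}(y)>4/5$ whenever $d(x,y)\le\varepsilon r$. Put
$$U(x,r)=\{y:\varepsilon r<d(x,y)<r\},\qquad\eta_{x,r}=((5e_{x,r}-2)\vee0)\wedge1.$$
Then $\eta_{x,r}\in\F\cap C_c(B(x,r))$, $\eta_{x,r}(y)=1$ for $d(x,y)\le\varepsilon r$, and $\E(\eta_{x,r})\lesssim1/\Theta(r)$.

\begin{lemma}\label{lem_basic}
Let $f\in\F_e$.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is harmonic and non-negative in $B(x,r)$, then $f(y)\ge f(x)/2$ for $d(x,y)\le\varepsilon r$.
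\item The measure $\Gamma(f,\eta_{x,r})$ is carried by $U(x,r)$. If $f$ is harmonic in $U(x,r)$, its total variation satisfies
$$|\Gamma(f,\eta_{x,r})|(X)\lesssim\frac{\osc_{U(x,r)}f}{\Theta(r)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=e_{x,r}$, $\eta=\eta_{x,r}$ and $U=U(x,r)$.

(i) By (\ref{eq_loc}), $f_+$ is harmonic in $B(x,r)$. Proposition \ref{prop_known}(ii) in $B(x,r)\setminus\{x\}$ gives $f_+\ge f(x)e$.

(ii) Let $\zeta=((5e-1)\wedge(4-5e)\wedge1)\vee0$. Then $\zeta\in\F\cap C_c(U)$, $\E(\zeta)\lesssim1/\Theta(r)$, and $\zeta=1$ on $\{0<\eta<1\}$. The last set carries $\Gamma(f,\eta)$ by (\ref{eq_loc}). Subtract a constant so that $|f|\le\osc_Uf$ on $U$. From $\E(f,\zeta^2f)=0$ we get
$$\int\zeta^2\,\dd\Gamma(f,f)=-2\int\zeta f\,\dd\Gamma(f,\zeta),$$
and hence $\int\zeta^2\,\dd\Gamma(f,f)\le4(\osc_Uf)^2\E(\zeta)$. Finally, $|\Gamma(f,\eta)|(X)^2\le\E(\eta)\int\zeta^2\,\dd\Gamma(f,f)$.
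\end{proof}

For $x\ne y$, the Riesz representation theorem gives $v=v_{x,y}\in\F_e$, unique up to an additive constant, such that
\begin{equation}\label{eq_dip}
\E(v,u)=u(x)-u(y)\quad\text{for all }u\in\F_e.
\end{equation}
We call $v$ the \emph{dipole} of $(x,y)$. It is harmonic in $X\setminus\{x,y\}$, and $v(x)-v(y)=\E(v)=R(x,y)$.

\begin{lemma}\label{lem_ext}
We have $\osc_Xv=R(x,y)$. For $s>d(x,y)$, we have $\osc_{X\setminus B(x,s)}v=\osc_{S(x,s)}v$.
\end{lemma}

\begin{proof}
Suppose $\varphi\in\F_e$ vanishes at $x$ and $y$, and $v-\varphi$ is constant on $\{\varphi\ne0\}$. Then $\E(\varphi)=\E(v,\varphi)=0$ by (\ref{eq_loc}) and (\ref{eq_dip}), so $\varphi=0$.

Taking $\varphi=(v-v(x))_+$ gives $v\le v(x)$. Next let $a>\max_{S(x,s)}v$. The set $\{v\ge a\}\cap B(x,s)$ is compact, so some $\chi\in\F\cap C_c(B(x,s))$ equals $1$ on it. Taking
$$\varphi=(1-\chi)(v-a)_+=(v-a)_+1_{X\setminus B(x,s)}$$
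gives $v\le a$ outside $B(x,s)$. The lower bounds are obtained in the same way.
\end{proof}

\begin{proposition}\label{prop_dual}
Let $\Lambda$ be admissible, and suppose that
\begin{equation}\label{eq_DD}
\osc_{U(x,r)}v_{x,y}\lesssim\Theta(r)\frac{\Lambda(d(x,y))}{\Lambda(r)}\quad\text{whenever }0<d(x,y)\le\frac{\varepsilon r}{2}.
\end{equation}
Then $\HR(\Lambda)$ holds.
\end{proposition}

\begin{proof}
First let $u\in\F_e$ be harmonic in $B(x,r)$, and let $0<d(x,y)\le\varepsilon r/2$. Write $v=v_{x,y}$ and $\eta=\eta_{x,r}$. Normalize $u$ and $v$ to vanish at some point of $U(x,r)$. Since $\eta(x)=\eta(y)=1$ and $\E(u,\eta v)=0$,
$$u(x)-u(y)=\E(v,\eta u)-\E(u,\eta v)=\int u\,\dd\Gamma(v,\eta)-\int v\,\dd\Gamma(u,\eta).$$
Both $u$ and $v$ are harmonic in $U(x,r)$. By Lemma \ref{lem_basic}(ii) and (\ref{eq_DD}),
\begin{equation}\label{eq_green}
|u(x)-u(y)|\lesssim\frac{\osc_{U(x,r)}u\cdot\osc_{U(x,r)}v}{\Theta(r)}\lesssim\frac{\Lambda(d(x,y))}{\Lambda(r)}\osc_{B(x,r)}u.
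\end{equation}

Now let $u\in\F$ be harmonic in $2B$, where $B$ has radius $r$, and let $x,y\in B$. Proposition \ref{prop_known}(iv), on balls of radius $r/4$, bounds $\sup_{\frac32B}|u|$ by a constant times the average of $|u|$ on $2B$. This proves the required inequality if $d(x,y)>\varepsilon r/4$. Otherwise use (\ref{eq_green}) with radius $r/2$.
\end{proof}

\section{Proof of ``$\AC\Rightarrow\HR(\Lambda)$''}\label{sec_AC2HR}

We apply the classical exterior oscillation argument \cite{Mos61} to the dipole.

\begin{proof}[Proof of ``(3)$\Rightarrow$(1)'']
Let $J_1=(0,1)$, $J_2=[1,+\infty)$ and $J=\bigcup_{i\in I}J_i$. By assumption, there are $A>1$ and $b>1$ such that (\ref{eq_AC}) holds for all centers and all radii in $J\setminus[1/b,b]$. Call these radii good. Fix $x\ne y$ and put
$$d_0=d(x,y),\qquad v=v_{x,y},\qquad\omega(s)=\osc_{X\setminus B(x,s)}v.$$
The function $\omega$ is non-increasing, and $\omega\le R(x,y)\lesssim\Theta(d_0)$.

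We claim that there is $\theta\in(0,1)$, independent of $x$ and $y$, such that
\begin{equation}\label{eq_step}
\omega(s)\le\theta\,\omega\left(\frac{s}{2A}\right)\quad\text{for every good }s>2Ad_0.
\end{equation}
Let $Z$ be the component of $\{z:s/A\le d(x,z)\le As\}$ containing $S(x,s)$, and let
$$f=v-\inf_{X\setminus B(x,s/(2A))}v.$$
For $z\in Z$, the ball $B(z,s/(2A))$ is disjoint from $B(x,s/(2A))$, which contains $x$ and $y$. So $f$ is harmonic and non-negative in that ball. By Lemma \ref{lem_basic}(i), $f(z')\ge f(z)/2$ whenever $z\in Z$ and $d(z,z')\le\varepsilon s/(2A)$.

By $\VR$, the set $Z$ is covered by at most $n_0$ balls of radius $\varepsilon s/(4A)$ centered in $Z$, where $n_0$ does not depend on $x$ or $s$. Since $Z$ is connected, any two of its points are joined by a chain in $Z$ with at most $n_0+1$ steps, each of length at most $\varepsilon s/(2A)$. Hence $\min_{S(x,s)}f\ge2^{-n_0-1}\max_{S(x,s)}f$. With $\theta=1-2^{-n_0-1}$, Lemma \ref{lem_ext} gives
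$$\omega(s)=\osc_{S(x,s)}f\le\theta\max_{S(x,s)}f\le\theta\,\omega\left(\frac s{2A}\right),$$
which is (\ref{eq_step}).

Choose $\delta\in(0,\alpha_1\wedge\alpha_2)$ with $\theta\le(2A)^{-\delta}$. Let $G$ be the two-scale power whose $i$-th exponent is $\delta$ for $i\in I$ and $0$ otherwise. Then $\Lambda=\Theta G$ is admissible, and $\kappa_i>\gamma_i$ exactly for $i\in I$.

For $s>d_0$ put $\ell=\int_{J\cap[d_0,s]}\dd r/r$, so that $G(s)/G(d_0)=e^{\delta\ell}$. At least $\ell/\log(2A)-C$ of the radii $s(2A)^{-j}$, $j\ge0$, are good and exceed $2Ad_0$, where $C$ depends only on $A$ and $b$. Using (\ref{eq_step}) at these radii and monotonicity at the others, we obtain
$$\omega(s)\lesssim e^{-\delta\ell}\Theta(d_0)=\Theta(s)\frac{\Lambda(d_0)}{\Lambda(s)}.$$
Taking $s=\varepsilon r$ gives (\ref{eq_DD}), and Proposition \ref{prop_dual} gives $\HR(\Lambda)$.
\end{proof}

\section{Proof of ``$\HR(\Lambda)\Rightarrow\AC$''}\label{sec_HR2AC}

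Suppose a unit current flows between two components of a wide annulus. Little of it can go around the outside, so a definite part must cross the center. The next result makes this precise.

\begin{proposition}\label{prop_conv}
There is $c_0>0$ such that, for every $\lambda>1$, there is $A>1$ with the following property. If $S(x,s)$ meets two components of $Z=\{z:s/A\le d(x,z)\le As\}$, then
$$\mathrm{Osc}(x,s/\lambda,s)\ge c_0\frac{\Theta(s/\lambda)}{\Theta(s)}.$$
\end{proposition}

\begin{proof}
Let $r=s/\lambda$ and $A\ge\lambda/\varepsilon$. Take $a,b\in S(x,s)$ in different components of $Z$. In a compact metric space components and quasi-components coincide. So $Z$ is the union of disjoint compact sets $Z_a\ni a$ and $Z_b\ni b$. Choose $\chi\in\F\cap C_c(X)$ with $0\le\chi\le1$, $\chi=1$ on $Z_a$ and $\chi=0$ on $Z_b$.

The function $\xi=\eta_{x,As}-\eta_{x,r}$ equals $1$ on $S(x,s)$ and vanishes outside $Z$. Let $v=v_{a,b}$. By (\ref{eq_loc}), $\int\xi\,\dd\Gamma(v,\chi)=0$. Thus
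$$1=\E(v,\chi\xi)=\int\chi\,\dd\Gamma(v,\eta_{x,As})-\int\chi\,\dd\Gamma(v,\eta_{x,r}).$$
The dipole $v$ is harmonic in $U(x,As)$ and in $B(x,s)$, and $\osc_Xv=R(a,b)\lesssim\Theta(s)$. Lemma \ref{lem_basic}(ii) gives
$$1\le C\frac{\Theta(s)}{\Theta(As)}+C\frac{\osc_{B(x,r)}v}{\Theta(r)},$$
with $C$ independent of $A$ and $\lambda$. Enlarge $A$ so that $CA^{-(\gamma_1\wedge\gamma_2)}\le1/2$. Then $\osc_{B(x,r)}v\ge\Theta(r)/(2C)$, while $\osc_{B(x,s)}v\lesssim\Theta(s)$. The function $\eta_{x,As}v$ belongs to $\F$ and equals $v$ on $B(x,s)$, which proves the assertion.
\end{proof}

\begin{proof}[Proof of ``(1)$\Rightarrow$(2)$\Rightarrow$(3)'']
Assume $\HR(\Lambda)$. We saw in Section \ref{sec_dip} that $\NLE$ holds. If $u\in\F$ is harmonic in $B(x,s)$, apply $\HR(\Lambda)$ to $u-u(x)\eta_{x,s/\varepsilon}$. This gives $\mathrm{Osc}(x,r,s)\lesssim\Lambda(r)/\Lambda(s)$ for $r\le s/2$. Hence $\mu_i(\lambda)\lesssim\lambda^{\gamma_i-\kappa_i}$ for $\lambda\ge2$, and (2) follows.

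Assume (2), and let $i\in I$. Choose $\lambda$ with $\mu_i(\lambda)<c_0$. Then the conclusion of Proposition \ref{prop_conv} fails for all $x$ and all sufficiently small $s$ if $i=1$, and for all $x$ and all sufficiently large $s$ if $i=2$. This is $\AC_i$.
\end{proof}

\section{Proof of ``$\HR(\Lambda)\Rightarrow\HHK(\Lambda)$''}\label{sec_HR2HHK}

We use the dyadic decomposition for the Poisson equation from \cite{CJKS20,DRY23,GY}.

\begin{proof}
Fix $t$ and $z$. Put $r=r_t$, $u=p_t(\cdot,z)$ and $f=\Delta u=P_{t/3}\Delta P_{t/3}\,p_{t/3}(\cdot,z)$. We have $\|\Delta P_{t/3}\|_{2\to2}\le3/t$ by the spectral theorem, and $\|p_{t/3}(\cdot,w)\|_2^2\lesssim1/\Phi(r)$ for all $w$. Therefore
\begin{equation}\label{eq_uf}
\|u\|_\infty+\Psi(r)\|f\|_\infty\lesssim\frac1{\Phi(r)}.
\end{equation}
Let $d_0=d(x,y)>0$. If $d_0\ge r/2$, then (\ref{eq_uf}) suffices. Otherwise put $s_k=2^{-k}r$ and $B_k=B(x,s_k)$, and choose $n\ge0$ with $s_n/4\le d_0<s_n/2$.

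Let $H_k$ be the space of functions in $\F_e$ vanishing outside $B_k$; it is contained in $\F$. Since $S(x,s_k)\ne\emptyset$, Proposition \ref{prop_known}(i) gives $\|\varphi\|_\infty^2\lesssim\Theta(s_k)\E(\varphi)$ on $H_k$. So $(H_k,\E)$ is a Hilbert space, and there is $u_k\in H_k$ with $\E(u_k,\varphi)=\int f\varphi\,\dd m$ for all $\varphi\in H_k$. The choice $\varphi=u_k$ shows that
$$\|u_k\|_\infty\lesssim\Psi(s_k)\|f\|_\infty.$$
Write
$$u=(u-u_0)+\sum_{k=1}^n(u_{k-1}-u_k)+u_n.$$
The first term is harmonic in $B_0$, and the $k$-th term of the sum is harmonic in $B_k$. Also $x,y\in\frac12B_k$ for $k\le n$. By continuity, $\HR(\Lambda)$ holds at all points. Apply it to these terms, and bound $u_n$ by its supremum. This gives
$$|u(x)-u(y)|\lesssim\frac{\Lambda(d_0)}{\Lambda(r)}\|u\|_\infty+\Lambda(d_0)\|f\|_\infty\sum_{k=0}^n\frac{\Psi(s_k)}{\Lambda(s_k)}.$$
Since $\kappa_i<\beta_i$, the sum is at most $C\Psi(r)/\Lambda(r)$. Now use (\ref{eq_uf}).
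\end{proof}

\section{Proof of ``$\HHK(\Lambda)\Leftrightarrow\HHKe(\Lambda)\Leftrightarrow\wBE(\Lambda)$''}\label{sec_exp}

In this section and the next, for $x\ne y$ we write
$$d_0=d(x,y),\qquad q_t=p_t(x,\cdot)-p_t(y,\cdot),\qquad D(z)=d(x,z)\wedge d(y,z).$$
The function $D$ is $1$-Lipschitz, and $q_{t+\tau}=P_\tau q_t$. For $a,c>0$, the choice $s=cr_t/a$ in the definition of $\Upsilon$ gives
\begin{equation}\label{eq_Ups}
e^{-\Upsilon(c\ell,t)}\le C_{a,c}\,e^{-a\ell/r_t}.
\end{equation}
From $\UHK$, (\ref{eq_Ups}) with $a=3$, and $\VR$, we get a constant $C_0\ge1$ such that
\begin{equation}\label{eq_moment}
\int_Xp_\tau(z,w)e^{2d(z,w)/s}\,m(\dd w)\le C_0\quad\text{whenever }0<\tau\le\Psi(s).
\end{equation}

Interpolating between $\HHK(\Lambda)$ and $\UHK$ would lower the H\"older exponent. We argue instead by induction on scales.

\begin{proof}[Proof of ``$\HHK(\Lambda)\Rightarrow\HHKe(\Lambda)$'']
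Put
$$h(s)=\frac{\Lambda(d_0)}{\Lambda(s)\Phi(s)},\qquad M(s)=\frac1{h(s)}\sup_{z\in X}|q_{\Psi(s)}(z)|e^{D(z)/s}.$$
For $s\le d_0$, $\UHK$ and (\ref{eq_Ups}) give $M(s)\le C$. For any $s$, apply (\ref{eq_moment}) with $\tau=\Psi(s)-\Psi(s/2)$ to get
$$|q_{\Psi(s)}(z)|\le C_0M(s/2)h(s/2)e^{-2D(z)/s}\le C_1M(s/2)h(s)e^{-2D(z)/s}.$$
Use this bound where $e^{D(z)/s}\ge C_1$, and use $\HHK(\Lambda)$ elsewhere. We obtain $M(s)\le\max\{M(s/2),CC_1\}$. Hence $M$ is bounded, uniformly in $x$ and $y$.

Let $s\le r_t$. Split $t-\Psi(s)$ into at most $t/\Psi(s)$ pieces of length at most $\Psi(s)$, and apply (\ref{eq_moment}) to each. The ratio $h(s)/h(r_t)$ is bounded by a fixed power of $t/\Psi(s)$. So, for some $C_2\ge1$,
$$|q_t(z)|\lesssim h(s)\,C_0^{t/\Psi(s)}e^{-D(z)/s}\lesssim h(r_t)\exp\left(-\frac{D(z)}s+C_2\frac t{\Psi(s)}\right).$$
For $s>r_t$, the final bound follows from the case $s=r_t$. Take the infimum over $s$. Since $\Upsilon\ge0$,
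$$|q_t(z)|\lesssim h(r_t)e^{-C_2\Upsilon(D(z)/C_2,t)}\le h(r_t)e^{-\Upsilon(D(z)/C_2,t)}.$$
This is $\HHKe(\Lambda)$.
\end{proof}

\begin{proof}[Proof of ``$\HHKe(\Lambda)\Rightarrow\wBE(\Lambda)\Rightarrow\HHK(\Lambda)$'']
By (\ref{eq_Ups}), $\HHKe(\Lambda)$ implies
\begin{equation}\label{eq_q}
|q_t(z)|\lesssim\frac{\Lambda(d_0)}{\Lambda(r_t)\Phi(r_t)}e^{-D(z)/r_t}.
\end{equation}
Integrating with $\VR$ gives $\|q_t\|_1\lesssim\Lambda(d_0)/\Lambda(r_t)$, which is $\wBE(\Lambda)$. For the second implication, apply $\wBE(\Lambda)$ at time $t/2$ to $p_{t/2}(\cdot,z)$, as in \cite[Lemma 3.4]{ABCRST}.
\end{proof}

\section{Proof of ``$\HHKe(\Lambda)\Rightarrow\HR(\Lambda)$''}\label{sec_HHK2HR}

We express the dipole through the heat kernel and verify (\ref{eq_DD}).

\begin{proof}
Let $v=v_{x,y}$, which is bounded by Lemma \ref{lem_ext}. We first show that, for $T>0$,
\begin{equation}\label{eq_rep}
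v-P_Tv=\int_0^Tq_t\,\dd t\quad m\text{-a.e.}
\end{equation}
For $f\in C_c(X)$, the continuous function $w=\int_0^TP_tf\,\dd t$ lies in the domain of $\Delta$, and $\Delta w=f-P_Tf\in L^1(X;m)$. The functions $v_n=\eta_{x,n}v\in\F$ converge to $v$ pointwise and boundedly, and
$$\E(v-v_n)\le2\int(1-\eta_{x,n})^2\,\dd\Gamma(v,v)+2\|v\|_\infty^2\E(\eta_{x,n})\to0.$$
Hence $w(x)-w(y)=\E(v,w)=\int v\,(f-P_Tf)\,\dd m$. The symmetry of $P_T$ and Fubini's theorem give (\ref{eq_rep}).

Let $d_0\le\varepsilon r/2$ and $T=\Psi(r)$. On $U(x,r)$ we have $D\ge\varepsilon r/2$. So (\ref{eq_q}) gives $|q_t|\lesssim\Lambda(d_0)/(\Lambda(r)\Phi(r))$ there, for all $t\le T$. By (\ref{eq_rep}) and continuity,
\begin{equation}\label{eq_small}
\sup_{U(x,r)}|v-P_Tv|\lesssim\Theta(r)\frac{\Lambda(d_0)}{\Lambda(r)}.
\end{equation}

Let $z,z'\in U(x,r)$. By $\wBE(\Theta)$, $P_tv(z)-P_tv(z')\to0$ as $t\to+\infty$. By $\wBE(\Theta)$ and (\ref{eq_q}),
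$$|q_t(z)-q_t(z')|\lesssim\frac{\Theta(r)}{\Theta(r_t)}\|q_{t/2}\|_\infty\lesssim\frac{\Theta(r)\Lambda(d_0)}{t\,\Lambda(r_t)}.$$
By (\ref{eq_rep}) and continuity, $P_Tv-P_{T'}v=\int_T^{T'}q_t\,\dd t$ everywhere. Letting $T'\to+\infty$, we get
$$|P_Tv(z)-P_Tv(z')|\lesssim\Theta(r)\Lambda(d_0)\int_T^{+\infty}\frac{\dd t}{t\,\Lambda(r_t)}\lesssim\Theta(r)\frac{\Lambda(d_0)}{\Lambda(r)}.$$
With (\ref{eq_small}), this proves (\ref{eq_DD}), and Proposition \ref{prop_dual} gives $\HR(\Lambda)$.
\end{proof}

The proof of Theorem \ref{thm_main} is complete.

\section{The Sierpi\'nski carpet and its cable system}\label{sec_SC}

\subsection{The lower bound}

Connectivity of annuli is well known for the standard carpet, see \cite{JM}. We give a proof covering all the cases we need.

Let $X\subseteq\mathbb{R}^n$ be an unbounded generalized Sierpi\'nski carpet with length ratio $l_0$, as in \cite{BB99,BBKT}. For $\ell\in l_0^{\mathbb{Z}}$, call the retained cubes of side $\ell$ the $\ell$-cubes, and let $G_\ell$ be the graph formed by their vertices and edges. The axioms of a carpet give the following properties.
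\begin{itemize}
\item $G_\ell\subseteq X$, and the corner subcubes of a retained cube are retained.
\item The part of $X$ in a retained cube is path connected, and the $\ell$-cubes inside it have connected union.
\item The $\ell$-cubes containing a given vertex are connected through common faces.
\end{itemize}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_SC}, and of Corollary \ref{cor_cable}]
Fix $b\ge1$. Let $x,y,z\in X$, with $|x-y|$ and $|x-z|$ in $[r,br]$. Take the largest $\ell$ with $\sqrt n\,\ell\le r/4$. Join $y$ and $z$, inside their $\ell$-cubes, to vertices $y'$ and $z'$. These paths stay at distance at least $3r/4$ from $x$.

For some $k$ depending only on $n$, $l_0$ and $b$, the points $y',z'$ lie in $l_0^k\ell$-cubes that share a vertex. So they are joined in $G_\ell$ by a path with a bounded number of edges.

Let $p\in\ell\mathbb{Z}^n$ be nearest to $x$ in the maximum norm. Then $p\ne y',z'$, and every edge not containing $p$ is at distance at least $\ell/2$ from $x$. The edge graph of a cube stays connected when one vertex is removed, and two cubes with a common face share a vertex other than $p$. By the third property, any visit of the path to $p$ can therefore be replaced by a detour along the cubes containing $p$.

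Thus $y$ and $z$ are joined in $X\cap\{w:\ell/2\le|x-w|\le Cr\}$. Hence $\AC_1$ and $\AC_2$ hold. Section \ref{sec_AC2HR} with $I=\{1,2\}$ gives $\HR(\Lambda)$ with $\Lambda(r)=r^{\beta-\alpha+\delta}$, and Theorem \ref{thm_main}(a) gives $\kappa_*>\beta-\alpha$.

The cable system is the graph $G_1$ of the standard carpet, with a path metric bi-Lipschitz equivalent to the Euclidean metric. It satisfies $\VR$, $\UHK$ and $\NLE$ with $(\alpha_1,\beta_1)=(1,2)$ and $(\alpha_2,\beta_2)=(\alpha,\beta)$, see \cite[Section 9]{GY}. The argument above applies to it for $\ell\ge1$ and gives $\AC_2$. So $\HR(\Lambda)$ and $\HHKe(\Lambda)$ hold with $(\kappa_1,\kappa_2)=(1,\beta-\alpha+\delta)$. Taking difference quotients along the cables gives Corollary \ref{cor_cable}.
\end{proof}

\subsection{Conjugate functions on pre-carpets}

From now on $X\subseteq[0,+\infty)^2$ is the standard unbounded carpet, and $\gamma=\beta-\alpha$. Points of the plane are written $(x_1,x_2)$.

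A unit current across the unit square crosses the line $x_1=1/2$ through $2^n$ cells of level $n$. We show that these cells carry exponentially unequal shares of it, which forces a large potential drop in one of them. The phenomenon is analogous to the dimension drop for harmonic measure on Cantor sets, found by Carleson \cite{Car85}.

Let $Q=[0,1]^2$. Let $F_N\subseteq Q$ be the union of the $8^N$ closed cells of level $N$, and let $\widetilde F_N=\bigcup_{j\ge0}3^jF_{N+j}$. The closures of the components of $Q\setminus F_N$ are the \emph{holes}; they are disjoint squares in the interior of $Q$.

Let $L_N$ minimize $\int_{F_N}|\nabla f|^2$ among functions equal to $0$ on $x_1=0$ and to $1$ on $x_1=1$. Denote the minimum by $1/R_N$. The function $L_N$ is continuous with values in $[0,1]$, satisfies the Neumann condition on the rest of $\partial F_N$, and has the symmetries
\begin{equation}\label{eq_symL}
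L_N(1-x_1,x_2)=1-L_N(x_1,x_2),\qquad L_N(x_1,1-x_2)=L_N(x_1,x_2).
\end{equation}
By reflection, it is smooth up to the boundary except at the corners of the holes.

We use three results of Barlow and Bass.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $R_N\asymp3^{\gamma N}$, see \cite{BB90,BB92}.
\item\label{P2} There are $C,\varepsilon_0>0$, independent of $N$, with the following property. If $z\in\widetilde F_N$ and $u\ge0$ is harmonic, with Neumann condition on $\partial\widetilde F_N$, in the part of $\widetilde F_N$ within distance $r$ of $z$, then $\sup u\le C\inf u$ on the part within distance $\varepsilon_0r$ of $z$. See \cite{BB89,BB99}.
\item\label{P3} Along a subsequence, the reflecting Brownian motions on $\widetilde F_N$, run at suitable constant speeds, converge in law to the Brownian motion on $X$, from every starting point in $X$. See \cite{BB89,BB92,BB99}, and \cite{BBKT} for uniqueness up to a linear time change.
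\end{enumerate}
All constants below are independent of $N$.

The field $1_{F_N}\nabla L_N$ is divergence free in $(0,1)\times\mathbb{R}$. So there is $Y_N\in H^1(Q)$ with
$$\nabla Y_N=R_N1_{F_N}(-\partial_2L_N,\partial_1L_N)$$
that vanishes on the bottom side of $Q$. It is constant on each hole and on the top side. Its value on the top side is $R_N\int_{F_N}\partial_1L_N=R_N\int_{F_N}|\nabla L_N|^2=1$. It is continuous on $Q$, by boundary regularity in polygons. From the definition and (\ref{eq_symL}),
\begin{gather}
Y_N(1-x_1,x_2)=Y_N(x_1,x_2),\qquad Y_N(x_1,1-x_2)=1-Y_N(x_1,x_2),\label{eq_symY}\\
\int_Q|\nabla Y_N|^2=R_N,\qquad\int_0^1\partial_2Y_N(x_1,0)\,\dd x_1=R_N.\label{eq_Y}
\end{gather}

Let $S=[0,1]\times[0,1/3]$, and let $T$ be $Q$ or $S$. Extend $L_N$ to an element of $H^1(Q)$. If $\psi\in H^1(T)$ has constant values $\psi_-$ and $\psi_+$ on the bottom and top sides of $T$, then
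\begin{equation}\label{eq_jac}
\int_T(\partial_1L_N\,\partial_2\psi-\partial_2L_N\,\partial_1\psi)=\psi_+-\psi_-.
\end{equation}
Indeed, $L_N-x_1$ vanishes on the vertical sides, so integration by parts lets us replace $L_N$ by $x_1$.

Call $W\in H^1(T)\cap C(T)$ \emph{co-harmonic} in $T$ if it is constant on each hole in $T$, and $\int_T\nabla W\cdot\nabla\psi=0$ for every $\psi\in H^1(T)$ that is constant on each hole and vanishes on the horizontal sides. Such a function is harmonic off the holes, and extends by even reflection across the vertical sides.

Co-harmonic functions obey a \emph{maximum principle}. Let $O$ be relatively open in $T$ and disjoint from the horizontal sides. If $W\le c$ on the relative boundary of $O$, then $W\le c$ in $O$. To see this, test with $\psi=(W-c)_+1_O$. This function is constant on each hole, because it vanishes on any hole that meets the boundary of $O$.

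By (\ref{eq_jac}), $Y_N$ is co-harmonic in $Q$ and in $S$. For $N\ge1$, define on $S$
$$Z_N(x_1,x_2)=Y_{N-1}(3x_1-j,3x_2)\quad\text{for }\frac j3\le x_1\le\frac{j+1}3,\quad j=0,1,2.$$
By (\ref{eq_symY}), $Z_N$ is continuous. It is co-harmonic in $S$, as one sees by summing over the three cells. It equals $0$, $1/2$ and $1$ at the heights $0$, $1/6$ and $1/3$, and $\int_S|\nabla Z_N|^2=3R_{N-1}$.

The next lemma is a pre-carpet version of the strict inequality $3^\gamma<3/2$, for which see Cao, Chen, Qiu \cite[Lemma 5.1]{CCQ}.

\begin{lemma}\label{lem_gap}
There is $c_1>0$ such that $R_{N-1}/R_N\ge2/3+c_1$ for all $N\ge1$.
\end{lemma}

\begin{proof}
Apply (\ref{eq_jac}) with $\psi=Z_N$. The Cauchy-Schwarz inequality gives $\int_{S\cap F_N}|\nabla L_N|^2\ge1/(3R_{N-1})$. By symmetry, the same bound holds in the top row of cells.

We have $L_N(1/2,1/3)=1/2$. Chaining \ref{P2} along the boundary of the central hole gives $L_N\ge c$ on $\{1/3\}\times[1/3,2/3]$. As $L_N=0$ on $x_1=0$, the energy of $L_N$ in the middle left cell is at least $c^2/R_{N-1}$. Add the three contributions.
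\end{proof}

The following Harnack inequality is proved by the classical planar method, which combines a logarithmic Caccioppoli inequality with a length-area argument.

\begin{lemma}\label{lem_harnack}
Let $N\ge4$, and let $W\ge0$ be co-harmonic in $S$. Let $a$ and $b$ be the minimum and the maximum of $W$ on the segment $x_2=1/6$. Then $b\le Ca$.
\end{lemma}

\begin{proof}
Let $P=[0,1]\times[1/9,2/9]$. Define $\eta=1$ on $P$, and $\eta(x_1,x_2)=Y_{N-2}(9x_1-j,9x_2)$ on the $j$-th cell of level $2$ below $P$, $0\le j\le8$. Extend $\eta$ to $S$ symmetrically about $x_2=1/6$. Then $\eta$ is constant on each hole, vanishes on the horizontal sides of $S$, and has energy $18R_{N-2}$. For $\tau>0$, testing with $\eta^2/(W+\tau)$ gives
\begin{equation}\label{eq_log}
\int_P\frac{|\nabla W|^2}{(W+\tau)^2}\le4\int_S|\nabla\eta|^2=72R_{N-2}.
\end{equation}

By Sard's theorem, almost every $t\in(a,b)$ differs from the values of $W$ on the holes and at the corners of $P$, and is a regular value of $W$ and of $W|_{\partial P}$. For such $t$, the set $P\cap\{W=t\}$ is a finite union of smooth Jordan curves and smooth arcs with ends on $\partial P$, all avoiding the holes. One of them, say $\sigma_t$, meets the segment $x_2=1/6$.

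The curve $\sigma_t$ is neither closed nor an arc with both ends on the same vertical side. Otherwise the maximum principle would give $W\equiv t$ in the enclosed region, and $t$ would not be regular. So $\sigma_t$ reaches a horizontal side of $P$ or joins the two vertical sides. In either case, one coordinate varies by at least $1/18$ along $\sigma_t$.

On each cell $\frac1{81}([i,i+1]\times[j,j+1])$ of level $4$, put
$$u_1(x_1,x_2)=i+L_{N-4}(81x_1-i,81x_2-j),$$
and let $u_2(x_1,x_2)=u_1(x_2,x_1)$. By (\ref{eq_symL}) and reflection, $u_1$ and $u_2$ are continuous on $F_N$ and smooth away from the holes. Also $|u_k-81x_k|\le1$ for $k=1,2$. So $g=|\nabla u_1|+|\nabla u_2|$ satisfies
$$\int_{\sigma_t}g\,\dd s\ge\frac{81}{18}-2\ge1,\qquad\int_{F_N}g^2\le\frac{4\cdot8^4}{R_{N-4}}.$$
The co-area formula, (\ref{eq_log}) and \ref{P1} give
$$\log\frac{b+\tau}{a+\tau}=\int_a^b\frac{\dd t}{t+\tau}\le\int_{P\cap F_N}g\,\frac{|\nabla W|}{W+\tau}\lesssim\left(\frac{R_{N-2}}{R_{N-4}}\right)^{1/2}\lesssim1.$$
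Let $\tau\to0$.
\end{proof}

\begin{proposition}\label{prop_decay}
There is $\theta\in(0,1)$ such that $Y_N(1/2,3^{-k})\le\theta^{k-1}2^{-k}$ for all $k\ge1$ and $N\ge k+2$.
\end{proposition}

\begin{proof}
Let $N\ge4$. By (\ref{eq_symY}), $Y_N=1/2$ on $x_2=1/2$, and hence on the central hole. By the maximum principle, $Y_N\le1/2$ on the lower half of $Q$. So the co-harmonic function $W=Z_N/2-Y_N$ vanishes on the bottom side of $S$ and is non-negative on the top side. Hence $W\ge0$ in $S$.

Let $a,b$ be as in Lemma \ref{lem_harnack}. Since $Z_N=1/2$ on $x_2=1/6$, the maximum principle gives
\begin{equation}\label{eq_sand}
2aZ_N\le W\le2bZ_N\quad\text{on }[0,1]\times[0,1/6].
\end{equation}
Take normal derivatives on the bottom side in the second inequality, and integrate. By (\ref{eq_Y}),
$$\frac32R_{N-1}-R_N\le6bR_{N-1}.$$
Lemma \ref{lem_gap} now gives $b\ge\frac14-\frac1{4+6c_1}>0$. By Lemma \ref{lem_harnack}, $a\ge c_2$ for some $c_2\in(0,1/4)$. With $\theta=1-4c_2$, the first inequality in (\ref{eq_sand}) gives $Y_N\le\frac\theta2Z_N$ on $[0,1]\times[0,1/6]$. In particular,
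$$Y_N(1/2,3^{-k})\le\frac\theta2\,Y_{N-1}(1/2,3^{-k+1})\quad\text{for }k\ge2.$$
Iterate this inequality, and use $Y_{N-k+1}(1/2,1/3)=1/2$.
\end{proof}

\subsection{The upper bound}

For a word $w\in\{0,2\}^n$, put $a_w=\sum_{i=1}^nw_i3^{-i}$ and
$$I_w=[a_w,a_w+3^{-n}],\qquad Q_w=\left[\frac{1-3^{-n}}2,\frac{1+3^{-n}}2\right]\times I_w.$$
The squares $Q_w$ are the cells of level $n$ that meet the line $x_1=1/2$. By induction on $n$, their horizontal sides lie in $\partial F_N$ for $N\ge n$. The share of the current passing through $Q_w$ is
$$\nu_N(w)=Y_N(1/2,a_w+3^{-n})-Y_N(1/2,a_w)=R_N\int_{I_w}(1_{F_N}\partial_1L_N)(1/2,x_2)\,\dd x_2.$$
It is non-negative, since $L_N=1/2$ on $x_1=1/2$ and $L_N\ge1/2$ to the right of this line. Moreover $\nu_N(\emptyset)=1$, $\nu_N(0)=1/2$, and $\sum_{|w'|=k}\nu_N(ww')=\nu_N(w)$ for $N\ge n+k$.

\begin{proposition}\label{prop_conc}
There are $k\ge1$, $c>0$ and $\sigma<\log2/\log3$ with the following property. For all $n\in1+k\mathbb{N}$ and $N\ge n+2$, there is a word $w$ of length $n$ with $w_1=0$ such that
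$$L_N-\frac12\ge c\,3^{-n(\gamma+\sigma)}$$
at some point of the right side of $Q_w$.
\end{proposition}

\begin{proof}
Let $w$ be any word of length $n\le N$ with $w_1=0$. Let $m_w$ and $M_w$ be the minimum and the maximum of $L_N-1/2$ on the right side of $Q_w$. This side has length $3^{-n}$. Within distance $3^{-n}/2$ of it, $L_N-1/2$ is non-negative and harmonic in $\widetilde F_N$, with Neumann condition. So \ref{P2} gives $M_w\le C_*m_w$.

Let $u_w$ be the copy of $L_{N-n}-1/2$ rescaled to $F_N\cap Q_w$. It vanishes on $x_1=1/2$ and equals $1/2$ on the right side of $Q_w$. On the rest of the boundary of the right half of $F_N\cap Q_w$, both $u_w$ and $L_N$ satisfy the Neumann condition. Therefore
$$2m_wu_w\le L_N-\frac12\le2M_wu_w$$
on that half. Take normal derivatives on $x_1=1/2$, and integrate over $I_{ww'}$. For $|w'|\le N-n$, we get
\begin{equation}\label{eq_qb}
2m_w\frac{\nu_{N-n}(w')}{R_{N-n}}\le\frac{\nu_N(ww')}{R_N}\le2M_w\frac{\nu_{N-n}(w')}{R_{N-n}}.
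\end{equation}
Combine the upper bound for $w'=0^k$ with the lower bound for $w'=\emptyset$. For $N-n\ge k+2$, Proposition \ref{prop_decay} gives
$$\nu_N(w0^k)\le C_*\,\nu_{N-n}(0^k)\,\nu_N(w)\le C_*\theta^{k-1}2^{-k}\nu_N(w).$$

Fix $k$ with $C_*\theta^{k-1}\le1/2$. Then one of the other $2^k-1$ words $w'$ of length $k$ satisfies $\nu_N(ww')\ge3^{-k\sigma}\nu_N(w)$, where $\sigma$ is defined by
$$3^{-k\sigma}=\frac{1-2^{-k-1}}{2^k-1}>2^{-k}.$$
Thus $\sigma<\log2/\log3$.

Start from the word $0$ and repeat this choice. For $n\in1+k\mathbb{N}$ and $N\ge n+2$, we obtain a word $w$ of length $n$ with $\nu_N(w)\gtrsim3^{-n\sigma}$. By (\ref{eq_qb}) with $w'=\emptyset$, and by \ref{P1},
$$M_w\ge\frac{R_{N-n}}{2R_N}\nu_N(w)\gtrsim3^{-n(\gamma+\sigma)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm_SC}]
Let $z_0=(1/2,1/9)\in X$ and $B=B(z_0,6/25)$. Each $L_N$ is harmonic, with Neumann condition, in the part of $\widetilde F_N$ within distance $1/2$ of $z_0$. By \ref{P2} and the usual oscillation argument, the $L_N$ are uniformly H\"older continuous within distance $49/100$ of $z_0$. Extend these restrictions to $[0,1]$-valued functions on $\mathbb{R}^2$ with the same H\"older bound. Along a subsequence of the sequence in \ref{P3}, they converge locally uniformly to a continuous function $L$.

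For $n\ge2$ and $w_1=0$, the right side of $Q_w$ and the point $(1/2,a_w)$ lie in $X$ and in $B$. For fixed $n$ there are only finitely many words. Hence Proposition \ref{prop_conc} and compactness give, for arbitrarily large $n$, points $z_n,z_n'\in B$ with
\begin{equation}\label{eq_bad}
|z_n-z_n'|\le2\cdot3^{-n},\qquad L(z_n)-L(z_n')\ge c\,3^{-n(\gamma+\sigma)}.
\end{equation}
Here $z_n'$ has the form $(1/2,a_w)$, so that $L(z_n')=1/2$.

Next we show that $L$ is harmonic in the probabilistic sense. Let $\tau_s$ be the exit time from the open disc of radius $s$ about $z_0$, and let $\tau=\tau_{12/25}$. Fix $z\in2B$, $t>0$ and $s\in(|z-z_0|,12/25)$. For the processes $X^N$ in \ref{P3}, optional stopping gives $L_N(z)=\mathbb{E}_zL_N(X^N_{t\wedge\tau_s})$. For all but countably many $s$, the functional $\tau_s$ is continuous at almost every path of the limit process. For these $s$ we obtain $L(z)=\mathbb{E}_zL(X_{t\wedge\tau_s})$. Let $s\uparrow12/25$ and then $t\to+\infty$; note that $\tau<+\infty$ almost surely by $\UHK$. We get
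$$L(z)=\mathbb{E}_zL(X_\tau)\quad\text{for all }z\in2B.$$

Suppose that $\kappa_*>\gamma+\sigma$. Estimate (\ref{eq_intro}) remains true when $\kappa$ is decreased, so it holds for some $\kappa\in(\gamma+\sigma,\beta)$. By Theorem \ref{thm_main}(a), $\HR(\Lambda)$ holds with $\Lambda(r)=r^\kappa$.

Choose $f_j\in\F\cap C_c(X)$ with $0\le f_j\le1$, converging to $L$ uniformly on the closure of $2B$. By \cite[Theorem 4.6.5]{FOT11}, the function $h_j(z)=\mathbb{E}_zf_j(X_\tau)$ agrees $m$-a.e.\ with an element of $\F_e$ that is harmonic in $2B$. This element lies in $\F$, because it is bounded and has bounded support. By $\HR(\Lambda)$,
$$|h_j(z)-h_j(z')|\le C|z-z'|^\kappa\quad\text{for $m$-a.e. }z,z'\in B,$$
with $C$ independent of $j$. Since $h_j\to L$ uniformly on $2B$ and $L$ is continuous, $L$ is $\kappa$-H\"older continuous on $B$. This contradicts (\ref{eq_bad}). Therefore
$$\kappa_*\le\gamma+\sigma<\beta-\alpha+\frac{\log2}{\log3}.\qedhere$$
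\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC26} P. Alonso Ruiz, F. Baudoin, L. Chen. Weak monotonicity, critical exponents, and Gagliardo-Nirenberg inequalities on weighted graphs. arXiv:2611.34017.

\bibitem{ABCRST} P. Alonso-Ruiz, F. Baudoin, L. Chen, L. Rogers, N. Shanmugalingam, A. Teplyaev. Besov class via heat semigroup on Dirichlet spaces III: BV functions and sub-Gaussian heat kernel estimates. \emph{Calc. Var. Partial Differential Equations} 60 (2021), Paper No. 170.

\bibitem{BBE15} R. Balka, Z. Buczolich, M. Elekes. A new fractal dimension: the topological Hausdorff dimension. \emph{Adv. Math.} 274 (2015), 881--927.

\bibitem{Bar98} M. T. Barlow. Diffusions on fractals. In \emph{Lecture Notes in Math.} 1690, Springer, 1998, 1--121.

\bibitem{BB89} M. T. Barlow, R. F. Bass. The construction of Brownian motion on the Sierpi\'nski carpet. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 225--257.

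\bibitem{BB90} M. T. Barlow, R. F. Bass. On the resistance of the Sierpi\'nski carpet. \emph{Proc. Roy. Soc. London Ser. A} 431 (1990), 345--360.

\bibitem{BB92} M. T. Barlow, R. F. Bass. Transition densities for Brownian motion on the Sierpi\'nski carpet. \emph{Probab. Theory Related Fields} 91 (1992), 307--330.

\bibitem{BB99} M. T. Barlow, R. F. Bass. Brownian motion and harmonic analysis on Sierpinski carpets. \emph{Canad. J. Math.} 51 (1999), 673--744.

\bibitem{BBKT} M. T. Barlow, R. F. Bass, T. Kumagai, A. Teplyaev. Uniqueness of Brownian motion on Sierpi\'nski carpets. \emph{J. Eur. Math. Soc.} 12 (2010), 655--701.

\bibitem{BP88} M. T. Barlow, E. A. Perkins. Brownian motion on the Sierpi\'nski gasket. \emph{Probab. Theory Related Fields} 79 (1988), 543--623.

\bibitem{CCQ} S. Cao, Z.-Q. Chen, H. Qiu. Homogenization of anisotropic diffusion on pre-Sierpi\'nski carpets. arXiv:2609.04936.

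\bibitem{Car85} L. Carleson. On the support of harmonic measure for sets of Cantor type. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 10 (1985), 113--123.

\bibitem{CF12} Z.-Q. Chen, M. Fukushima. \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}. Princeton University Press, 2012.

\bibitem{CJKS20} T. Coulhon, R. Jiang, P. Koskela, A. Sikora. Gradient estimates for heat kernels and harmonic functions. \emph{J. Funct. Anal.} 278 (2020), 108398.

\bibitem{DRY23} B. Devyver, E. Russ, M. Yang. Gradient estimate for the heat kernel on some fractal-like cable systems and quasi-Riesz transforms. \emph{Int. Math. Res. Not.} (2023), no. 18, 15537--15583.

\bibitem{Dun06} N. Dungey. Some remarks on gradient estimates for heat kernels. \emph{Abstr. Appl. Anal.} (2006), Art. ID 73020.

\bibitem{FOT11} M. Fukushima, Y. Oshima, M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.

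\bibitem{GS26} J. Gao, Y. Song. The H\"older regularity of harmonic function on bounded and unbounded p.c.f self-similar sets. arXiv:2603.00659.

\bibitem{GY} J. Gao, M. Yang. H\"older regularity of harmonic functions on metric measure spaces. arXiv:2407.20789.

\bibitem{GHL15} A. Grigor'yan, J. Hu, K.-S. Lau. Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces. \emph{J. Math. Soc. Japan} 67 (2015), 1485--1549.

\bibitem{GSC05} A. Grigor'yan, L. Saloff-Coste. Stability results for Harnack inequalities. \emph{Ann. Inst. Fourier} 55 (2005), 825--890.

\bibitem{JM} T. Jaschek, M. Murugan. Geometric implications of fast volume growth and capacity estimates. arXiv:2007.09782.

\bibitem{KS} N. Kajino, R. Shimizu. Contraction properties and differentiability of $p$-energy forms with applications to nonlinear potential theory on self-similar sets. arXiv:2404.13668.

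\bibitem{Kig12} J. Kigami. Resistance forms, quasisymmetric maps and heat kernel estimates. \emph{Mem. Amer. Math. Soc.} 216 (2012), no. 1015.

\bibitem{Mos61} J. Moser. On Harnack's theorem for elliptic differential equations. \emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\end{thebibliography}

\end{document}
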